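\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\id}{\mathit{id}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\noindent\ignorespaces}

\title{Classification of Conservation Laws of the\\ Discrete AKP and BKP Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all local conservation laws of the discrete A-type KP (AKP) and B-type KP (BKP) equations, of arbitrary order and with arbitrary dependence on the lattice site. They form four families for AKP and three for BKP, and there is no higher-order hierarchy. This settles a problem of Maruno and Quispel and identifies all integrals of the reduced mappings that come from local conservation laws.
\end{abstract}

\noindent KEYWORDS: conservation laws, bilinear equations, integrable mappings

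\bigskip

An infinite sequence of conservation laws is a standard sign of integrability. Such sequences are known for two-dimensional lattice equations \cite{RS,MWX}, including reductions of the discrete AKP equation \cite{HK}. Much less is known in three dimensions. Maruno and Quispel \cite{MQ} found six characteristics of conservation laws for the discrete BKP equation and a seventh for the discrete AKP equation, each containing an arbitrary function of one variable. They left open the problem of extending this finite list to an infinite one. Four of their characteristics were later used to construct a dual AKP equation \cite{KQZ}, and low-order conservation laws enter the classification of Hirota-type equations in ref.~\cite{FNR}. To our knowledge, neither further local laws of the two bilinear equations nor a bound on their order has been obtained.

The problem has a bearing on mappings. Take, for example, the mapping of order $2N$
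\begin{equation}
DX_{N+1}+AX_N+BX_{N-1}+CX_{N-2}=0,\qquad X_r=\prod_{|i|<r}x_{n+i}^{\,r-|i|},\qquad N\ge3 .
\label{map}
\end{equation}
It is a reduction of the discrete BKP equation, and for $N=3$ three integrals were derived from conservation laws in ref.~\cite{MQ}. Can laws of higher order supply more integrals as $N$ grows?

In this Letter, we prove that they cannot, because the list in ref.~\cite{MQ} is complete. We make no ansatz for the stencil, the functional form or the dependence on the lattice site. The proof reads obstructions from the two highest coefficients of a difference operator, an idea familiar from the symmetry approach \cite{MWX}. Its last step is a differential elimination of the kind used in ref.~\cite{Hydon}.

For differential equations, a conservation law is a divergence that vanishes on solutions, and currents differing by a curl are identified \cite{Olver}. We use the same notions for an equation $\Delta=0$ on $\mathbb Z^3$ with unknowns $\tau_v$. Fix any solution $\tau^0$ without zeros. A \emph{function} is a germ at $\tau^0$ of a holomorphic function of finitely many $\tau_v$. If the equation and $\tau^0$ are real, complex-valued $C^\infty$ germs may be used instead. Rational functions are included by choosing $\tau^0$ off their poles. Equalities are understood on solutions unless we say that they hold identically.

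A family of functions $F(\xi)$, $\xi=(k,l,m)$, is \emph{local} if $F(\xi)$ involves only the $\tau_v$ within a fixed distance of $\xi$. No relation between different sites is assumed. A \emph{local conservation law} is a triple of local families with $\sum_j(S_j-\id)P_j=0$, where $S_1,S_2,S_3$ shift $k,l,m$. It is \emph{trivial} if $P_i=\sum_j(S_j-\id)K_{ij}$ with local $K_{ij}=-K_{ji}$. Two laws are \emph{equivalent} if their difference is trivial. If
\begin{equation}
\sum_j(S_j-\id)P_j=\Lambda\Delta
\label{char}
\end{equation}
identically, then $\Lambda$ is the \emph{characteristic} of the law. We begin with the known laws \cite{MQ,KQZ}.

\head{Discrete BKP equation}
Miwa's equation \cite{Miwa} reads
\begin{align}
\Delta\equiv{}&A\tau_{k+1,l,m}\tau_{k,l+1,m+1}+B\tau_{k,l+1,m}\tau_{k+1,l,m+1}\nonumber\\
&+C\tau_{k,l,m+1}\tau_{k+1,l+1,m}+D\tau_{k,l,m}\tau_{k+1,l+1,m+1}=0,
\label{eq}
\end{align}
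with $ABCD\ne0$. Let $G$ be the sum of its $A$ and $D$ terms, and put
\begin{align*}
\Theta&=\tau_{k,l,m}\tau_{k,l+1,m}\tau_{k,l,m+1}\tau_{k,l+1,m+1},\\
U&=\frac{AC\tau_{k+1,l,m}\tau_{k-1,l,m+1}-BD\tau_{k-1,l,m}\tau_{k+1,l,m+1}}{\tau_{k,l,m}\tau_{k,l,m+1}},\\
V&=\frac{AB\tau_{k+1,l,m}\tau_{k-1,l+1,m}-CD\tau_{k-1,l,m}\tau_{k+1,l+1,m}}{\tau_{k,l,m}\tau_{k,l+1,m}}.
\end{align*}
Expansion gives, identically,
\[
(S_2-\id)U+(S_3-\id)V=\frac{(S_1^{-1}G)\Delta-G\,S_1^{-1}\Delta}{\Theta}.
\]
Hence $P^{(1)}[f]=(0,f(k)U,f(k)V)$ is a conservation law for every $f:\mathbb Z\to\mathbb C$. Replacing its first component by $-f(k)G(S_1^{-1}\Delta)/\Theta$, which vanishes on solutions, gives eq.~(\ref{char}) with
\[
\Lambda_1[f]=f(k)\frac{S_1^{-1}G}{\Theta}-f(k+1)\,S_1\Bigl(\frac G\Theta\Bigr).
\]
Simultaneous cyclic permutations of $(k,l,m)$ and $(A,B,C)$ give laws $P^{(2)},P^{(3)}$ with characteristics $\Lambda_2,\Lambda_3$. On solutions, the characteristics $\Lambda_4,\Lambda_5,\Lambda_6$ of ref.~\cite{MQ} equal $-\Lambda_2,-\Lambda_3,-\Lambda_1$.

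\head{Discrete AKP equation}
The Hirota--Miwa equation \cite{Hirota,Miwa} is eq.~(\ref{eq}) with $D=0$ and $ABC\neq0$. It has the three families above and a fourth one,
\[
P^{(4)}[f]=-f(k+l+m)\,\tau_{k,l,m}\left(
\frac{A\tau_{k,l+1,m+1}}{\tau_{k,l+1,m}\tau_{k,l,m+1}},
\frac{B\tau_{k+1,l,m+1}}{\tau_{k+1,l,m}\tau_{k,l,m+1}},
\frac{C\tau_{k+1,l+1,m}}{\tau_{k+1,l,m}\tau_{k,l+1,m}}\right),
\]
whose characteristic is
\[
\Lambda_7[f]=\frac{f(k+l+m)\tau_{k,l,m}}{\tau_{k+1,l,m}\tau_{k,l+1,m}\tau_{k,l,m+1}}
-\frac{f(k+l+m+1)\tau_{k+1,l+1,m+1}}{\tau_{k,l+1,m+1}\tau_{k+1,l,m+1}\tau_{k+1,l+1,m}}.
\]
Our main result is the following.

\begin{theorem}\label{main}
Every local conservation law of the discrete BKP equation is equivalent to $\sum_{j=1}^3P^{(j)}[f_j]$. Every local conservation law of the discrete AKP equation is equivalent to $\sum_{j=1}^4P^{(j)}[f_j]$. The functions $f_j$ are unique. In particular, modulo trivial laws, the rational laws without explicit dependence on $k,l,m$ form a space of dimension three for BKP and four for AKP.
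\end{theorem}

We first reduce the theorem to a linear equation for the characteristic. Next we show that, after known terms are subtracted, a solution of that equation involves only the stencil of $\Delta$. Finally we show that such a solution is zero.

\head{Cells and Characteristics}
The substitution $\tau\to\alpha^{lm}\beta^{km}\gamma^{kl}\tau$ turns $(A,B,C,D)$ into $(\alpha A,\beta B,\gamma C,\alpha\beta\gamma D)$ and multiplies each $P^{(j)}$ by a constant. After dividing $\Delta$ by a constant, we may therefore assume throughout the proof that
\[
A=B=C=1,\qquad D\in\{0,1\}.
\]
In the smooth case the new variables are constant complex multiples of real ones, which affects none of the arguments.

The points occurring in one copy of eq.~(\ref{eq}) form a \emph{cell}. It is a cube if $D=1$ and an octahedron if $D=0$. We label a cell by its centre $c$, so that $\Delta_c=\frac12\sum_{v\in c}\tau_v\tau_{2c-v}$. A \emph{plane} is a level set of $n_1=k$, $n_2=l$, $n_3=m$ or, if $D=0$, of $n_4=-k-l-m$. The cells between two consecutive planes form a \emph{layer}. We use four elementary facts.

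\begin{itemize}
\item[(i)] On a cell each $n_i$ takes two consecutive values, and these values determine the cell. On a facet $n_i=\mathrm{const}$, each of the other $n_j$ still takes both values.
\item[(ii)] The equation is invariant under all symmetries of the cell. For $D=0$ these are, up to translations, generated by the permutations of the $n_i$ and $v\mapsto-v$. They act transitively on the pairs consisting of a facet and one of its edges.
\item[(iii)] Scaling $\tau$ on one plane $\Pi$ preserves solutions. Thus the derivation $h_\Pi=\sum_{v\in\Pi}\tau_v\,\partial/\partial\tau_v$ can be applied to any equality, and it preserves locality.
\item[(iv)] With respect to the time $t=Dk+l+m$, each cell has a unique earliest and a unique latest vertex. The values of $\tau$ on $D+2$ consecutive time levels are therefore free Cauchy data, with finite speed of propagation.
\end{itemize}

Let $\mathcal O$ be the ring of functions restricted to solutions. For an $\mathcal O$-valued function $\mu$ on cells, put
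\[
(L^*\mu)_v=\sum_{c\ni v}\tau_{2c-v}\,\mu_c .
\]
A finitely supported function $\alpha:\mathbb Z^3\to\mathcal O$ \emph{represents} the 1-form $\sum_v\alpha_v\,d\tau_v$. The relations $d\Delta_c=0$ reduce any such sum to the free Cauchy data. Hence $\alpha$ represents zero exactly when $\alpha=L^*\mu$ with $\mu$ finitely supported. A family of representatives is called local if its coefficients are local and its supports stay within a fixed distance of the site.

\begin{lemma}\label{hull}
If $\mu$ is finitely supported, every cell in its support lies in the convex hull of the support of $L^*\mu$. Each $\mu_c$ is a linear combination of the values of $L^*\mu$, whose coefficients are Laurent polynomials in the variables of these cells. If $\mu$ is supported in one layer, the same holds for the restriction of $L^*\mu$ to the upper plane, with upper facets in place of cells in the first assertion.
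\end{lemma}

\begin{proof}
Order the cells in the support by a generic linear function. The highest vertex of a cell belongs to no lower cell, so the equations at these vertices are triangular with invertible diagonal entries $\tau_{2c-v}$. In particular, $L^*\mu\neq0$ at the highest vertex of all. Every extreme point of the union of the cells is obtained in this way. The argument for facets is identical.
\end{proof}

The proof also works numerically at $\tau^0$. So if the convex hull of a finite set contains no cell, its variables are part of a coordinate system on solutions. This applies to any finite part of a plane. In particular, a nonzero polynomial in the variables of one plane is not a zero divisor in $\mathcal O$. It also applies to the vertices of the cells containing a point $v$, with the antipodes $2c-v$ omitted, since their convex hull is a cuboctahedron containing no cell. We call these variables the \emph{star coordinates} at $v$.

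Given a local conservation law, choose local representatives $\alpha_j(\xi)$ of $dP_j(\xi)$. By Lemma~\ref{hull} there is a unique local family $\mu(\xi)$ with
\begin{equation}
\sum_j(S_j-\id)\alpha_j(\xi)=L^*\mu(\xi),
\label{div}
\end{equation}
where the shifts act on $\xi$. Define $\Lambda_c=\sum_\xi\mu(\xi)_c$. Another choice of the $\alpha_j$ changes $\mu$ by a divergence and leaves $\Lambda$ unchanged. If eq.~(\ref{char}) holds, this $\Lambda$ is the characteristic restricted to solutions, so we use the same name in general. Summing eq.~(\ref{div}) over $\xi$ gives
\begin{equation}
L^*\Lambda=0.
\label{adj}
\end{equation}

The next lemma is a version of a theorem of Grant and Hydon \cite{GH}. We include a proof for our setting.

\begin{lemma}\label{triv}
A local conservation law is trivial if and only if $\Lambda=0$.
\end{lemma}

\begin{proof}
For a trivial law the $\alpha_j$ can be chosen with zero divergence, so $\Lambda=0$. For the converse, use the coordinates $(t,k,l)$, with unit shifts $T_0=S_3$, $T_1=S_1S_3^{-D}$, $T_2=S_2S_3^{-1}$. The law becomes $\sum_j(T_j-\id)P'_j=0$, where
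\[
P_0'=DP_1+P_2+P_3,\qquad P_1'=S_3^DP_1,\qquad P_2'=S_3P_2.
\]
The two triples of difference operators are related by an invertible matrix of shift operators, so triviality has the same meaning for both.

Fix $t$ and sum eq.~(\ref{div}) over all earlier sites. The left side telescopes to the sum of the representatives of $dP_0'(t,k,l)$. The right side is $L^*\nu$, where $\nu$ is confined to finitely many time levels because $\Lambda=0$. Let $\tau_y$ be one of the Cauchy data at time $t$. Then $\partial\tau_v/\partial\tau_y$ solves the linearized equation and has finite support on each level. Pairing with it gives
\begin{equation}
\sum_{k,l}\frac{\partial P_0'(t,k,l)}{\partial\tau_y}=0 .
\label{var}
\end{equation}

Let $\pi_y$ be the substitution $\tau_y=\tau_y^0$. A function of the Cauchy data is a finite sum $F=\sum_YF^Y$ over finite sets $Y$, where $F^Y=\prod_{y\in Y}(\id-\pi_y)\prod_{y\notin Y}\pi_yF$. For $Y\ne\emptyset$, the component $(P_0')^Y$ is supported in a square of bounded size about $Y$ in the variables $(k,l)$. Its sum is zero by eq.~(\ref{var}). Partial summation writes it as the divergence of a field supported in that square. For $Y=\emptyset$ the components are constants, so any summation is local. Adding over $Y$ gives $P_0'=(T_1-\id)K_{01}+(T_2-\id)K_{02}$ with local $K_{0j}$.

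After subtracting a trivial law we thus have $P_0'=0$ for all $t$. Each field $((P_1')^Y,(P_2')^Y)$ is then divergence-free in $(k,l)$. It has a stream function, supported near $Y$ if $Y\neq\emptyset$. The sum of these stream functions is the required local $K_{12}$.
\end{proof}

\head{Bound on the Order}
Consider a function $\psi_{l,m}$ on the cells of the equations $\Delta(i-1,l,m)=0$, and put $\sigma_{l,m}=\tau_{i,l,m}$. The condition $L^*\psi=0$ on the lower plane $k=i-1$ reads
\begin{equation}
\sigma_{l-1,m-1}\psi_{l-1,m-1}+\sigma_{l-1,m+1}\psi_{l-1,m}
+\sigma_{l+1,m-1}\psi_{l,m-1}+D\sigma_{l+1,m+1}\psi_{l,m}=0.
\label{low}
\end{equation}

\begin{lemma}\label{tube}
If $\mu\ne0$ has support bounded in $k$ and $l$, then $L^*\mu$ is nonzero on at least two planes $k=\mathrm{const}$.
\end{lemma}

\begin{proof}
Consider the lowest and highest layers on which $\mu\ne0$. By central symmetry it suffices to show that a solution of eq.~(\ref{low}) supported in $1\le l\le w$ is zero. For $D=0$ this follows by taking $l=1,2,\dots$ in turn.

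For $D=1$, the equations with $1\le l\le w+1$ and $1\le m\le w$ form a linear system for the $\psi_{l,m}$ with $0\le m\le w$. Specialize its matrix to $\sigma_{l,m}=2^{lm}$, and put $\chi_m(z)=\sum_l2^{2lm+l+m}\psi_{l,m}z^{l-1}$. The system becomes
\[
(2+z)\chi_m+(1+2z)\chi_{m-1}=0,\qquad 1\le m\le w.
\]
So $(2+z)^w$ divides $\chi_0$, which has degree less than $w$, and all $\chi_m$ vanish. Some maximal minor of the original matrix is therefore a nonzero polynomial in $\sigma$. It annihilates the unknowns and is not a zero divisor. Since the origin of $m$ is arbitrary, $\psi=0$.
\end{proof}

For the restriction $\rho$ of $\tau$ to a plane $k=\mathrm{const}$, define
\[
J_\rho(p,m)=\frac{\rho_{p-1,m+1}\rho_{p+1,m}-D\rho_{p-1,m}\rho_{p+1,m+1}}{\rho_{p,m}\rho_{p,m+1}}.
\]
This is a component of $P^{(2)}[1]$. A \emph{total difference} is an expression $F_{m+1}-F_m$, where $F_m$ is a local family along a line parallel to the $m$-axis.

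\begin{lemma}\label{line}
{\rm(a)} If such a family satisfies $F_{m+1}=F_m$, it is a constant.

{\rm(b)} Let $\rho,\sigma$ be the restrictions of $\tau$ to any planes $k=\mathrm{const}$, and let $\gamma,\gamma'\in\mathbb C$. Suppose that $\gamma J_\rho(p,m)+\gamma'J_\sigma(p',m)$ is a total difference, and that $p\ne p'$ or $\gamma'=0$. Then $\gamma=0$.
\end{lemma}

\begin{proof}
(a) Choose local representatives $\alpha_m$ of $dF_m$. Then $\alpha_{m+1}-\alpha_m=L^*\mu_m$ with $\mu_m$ local. Lemma~\ref{tube} gives $\sum_m\mu_m=0$. Hence $\nu=\sum_{m<0}\mu_m$ is finitely supported, and $\alpha_0=L^*\nu$. So $dF_0=0$.

(b) If $p>p'$, apply $h_\Pi$ for the plane $l=p+1$. If $p<p'$, use $l=p-1$. This fixes the first term and kills the second, so we may assume $\gamma'=0$. Now differentiate and sum over $m$ as in (a). The sum of the gradients of $\gamma J_\rho(p,m)$ equals $L^*\mu$, with the support of $\mu$ bounded in $k$ and $l$. This sum is supported in one plane, so it vanishes by Lemma~\ref{tube}. Its component along $d\rho_{p+1,m}$ is
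\[
\gamma\left(\frac{\rho_{p-1,m+1}}{\rho_{p,m}\rho_{p,m+1}}-\frac{D\rho_{p-1,m-1}}{\rho_{p,m-1}\rho_{p,m}}\right),
\]
so $\gamma=0$.
\end{proof}

We now isolate the dependence of a function on its highest plane $k=j$. Put $\rho_{l,m}=\tau_{j-1,l,m}$. Let $M_j$ be the $\mathcal O$-module with generators $e_{l,m}$ and relations
\begin{equation}
\rho_{l+1,m+1}e_{l,m}+\rho_{l+1,m}e_{l,m+1}+\rho_{l,m+1}e_{l+1,m}+D\rho_{l,m}e_{l+1,m+1}=0.
\label{top}
\end{equation}
These relations are the parts of $d\Delta(j-1,l,m)$ on the plane $k=j$. If a 1-form has a representative $\alpha$ supported in $k\le j$, its \emph{leading part} is $\sum\alpha_{j,l,m}e_{l,m}\in M_j$. By Lemma~\ref{hull} it does not depend on the choice of $\alpha$. The next lemma is the key step.

\begin{lemma}\label{key}
Let $i<j$. Suppose that $\psi_{l,m}\in M_j$ satisfies eq.~{\rm(\ref{low})} and is a combination, with local coefficients, of the $e_{l',m'}$ within a fixed distance of $(l,m)$. If $j\ge i+2$, then $\psi=0$. If $j=i+1$, such families form a complex vector space of dimension at most one.
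\end{lemma}

\begin{proof}
For each integer $p$ define an $\mathcal O$-linear map $\phi^p:M_j\to\mathcal O$ by $\phi^p(e_{l,m})=0$ for $l>p$ and
\[
\phi^p(e_{p,m})=(-1)^m\rho_{p+1,m},\qquad
\phi^p(e_{p-1,m})=(-1)^m\rho_{p,m}a_m,\qquad a_{m+1}-a_m=J_\rho(p,m).
\]
These values satisfy eq.~(\ref{top}) for $l\ge p-1$. On the remaining lines we solve eq.~(\ref{top}) recursively.

Suppose that every $\psi_{l,m}$ is written with generators satisfying $l'\ge l+s$, as is the case for some $s\le0$. Let $p=q+s$. The functions $\phi^p(\psi_{l,m})$ solve eq.~(\ref{low}) and vanish for $l>q$. Write
\begin{equation}
\phi^p(\psi_{q,m})=\frac{(-1)^m\gamma_q}{\sigma_{q,m}\sigma_{q,m+1}},\qquad
\phi^p(\psi_{q-1,m})=\frac{(-1)^mb_m}{\sigma_{q-1,m}\sigma_{q-1,m+1}}.
\label{gam}
\end{equation}
Equation (\ref{low}) at $l=q+1$ says that the local family $\gamma_q$ is independent of $m$. By Lemma~\ref{line}(a) it is a constant. At $l=q$ the equation gives
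\[
b_m-b_{m-1}=\gamma_q\left(\frac{\sigma_{q-1,m}\sigma_{q+1,m-1}}{\sigma_{q,m-1}\sigma_{q,m}}
-\frac{D\sigma_{q-1,m}\sigma_{q+1,m+1}}{\sigma_{q,m}\sigma_{q,m+1}}\right),
\]
which is $\gamma_qJ_\sigma(q,m)$ up to a total difference. On the other hand, $a_{m'}-a_m$ is local when $m'-m$ is bounded. Hence $\phi^p(\psi_{q-1,m})-a_m\phi^{p-1}(\psi_{q-1,m})$ is local, and so is $b_m-\gamma_{q-1}a_m$. It follows that
\[
\gamma_{q-1}J_\rho(q+s,m)-\gamma_qJ_\sigma(q,m)\quad\text{is a total difference.}
\]
By Lemma~\ref{line}(b), \emph{all $\gamma_q$ vanish if $s\ne0$, and either all or none vanish if $s=0$.}

Whenever the $\gamma_q$ vanish, we can raise $s$ by one. Indeed, use eq.~(\ref{top}) to collect the terms of $\psi_{l,m}$ on the line $l'=l+s$ at one point of their support. The remaining coefficient is zero because $\phi^{l+s}(\psi_{l,m})=0$. The new terms are local and lie on the next line. They do not enlarge the range of $m'$, nor that of $l'+m'$ if $D=0$.

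We can therefore reach $s=0$. By (ii) we can do the same for each edge of the facet in turn, without losing the bounds already obtained. Then $\psi_{l,m}$ involves only generators with
\begin{align*}
&l'\ge l,\quad m'\ge m,\quad j+l'+m'\le i+1+l+m &&(D=0),\\
&l\le l'\le l+1,\quad m\le m'\le m+1 &&(D=1).
\end{align*}
From now on $\gamma_q$ refers to $s=0$. For $D=0$ this set is empty if $j\ge i+2$. If $j=i+1$ it is the point $(l,m)$, so the linear map $\psi\mapsto\gamma_0$ is injective. This proves the lemma for $D=0$.

For $D=1$ the map $\psi\mapsto\gamma_0$ is also injective. If $\gamma_0=0$, we can raise $s$ to $1$ and then to $2$, obtaining
\[
\psi_{l,m}=\beta\,(\rho_{l+1,m+1}e_{l+2,m}+\rho_{l+1,m}e_{l+2,m+1})
\]
for some $\beta\in\mathcal O$. Since $s=2\ne0$, this is killed by $\phi^{l+2}$. Thus $\beta(\rho_{l+1,m+1}\rho_{l+3,m}-\rho_{l+1,m}\rho_{l+3,m+1})=0$, and $\beta=0$.

It remains to show that $\gamma_0=0$ when $D=1$ and $j\ge i+2$. Write $\psi_{0,0}=\sum_az_a\rho_{a^*}e_a$, where $a$ runs over the corners of the unit square and $a^*$ is the opposite corner. Equation (\ref{gam}) gives
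\[
z_{0,0}-z_{0,1}=\frac{\gamma_0}{\sigma_{0,0}\sigma_{0,1}\rho_{1,0}\rho_{1,1}}.
\]
By symmetry there is such a formula for each edge, with its own constant. Add the four formulas around the square and multiply by $\prod_a\rho_a$. With $\theta=\rho/\sigma$ we obtain
\begin{equation}
\gamma_0\theta_{0,0}\theta_{0,1}+\gamma'\theta_{0,1}\theta_{1,1}+\gamma''\theta_{1,1}\theta_{1,0}+\gamma'''\theta_{1,0}\theta_{0,0}=0.
\label{square}
\end{equation}
For a function $F$ of the variables with $k\le j-1$, let $\partial F$ be the value of $\phi^0:M_{j-1}\to\mathcal O$ on the leading part of $dF$. This derivation kills $\rho_{1,m}$ and all variables with $k\le j-2$, including $\sigma$. It sends $\rho_{0,m}$ to $(-1)^m\tau_{j-2,1,m}$. Applying it twice to eq.~(\ref{square}) gives $\gamma_0=0$.
\end{proof}

\head{Characteristics on a Single Cell}
The last ingredient concerns solutions of eq.~(\ref{adj}) of the lowest order.

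\begin{lemma}\label{cell}
If $L^*\Lambda=0$ and each $\Lambda_c$ depends only on the variables of $c$, then $\Lambda=0$.
\end{lemma}

\begin{proof}
Fix $c$ and regard $\lambda=\Lambda_c$ as a function on the quadric $\Delta_c=0$. Let $u\in c$, and write eq.~(\ref{adj}) at $\bar u=2c-u$ in star coordinates. Each term depends only on the coordinates in its own cell. Let $a,b\in c\setminus\{u,\bar u\}$ be distinct, and either antipodal or both adjacent to $u$. Then $c$ is the only cell containing $\bar u,a,b$, so
\begin{equation}
\frac{\partial^2(\tau_u\lambda)}{\partial\tau_a\,\partial\tau_b}=0,
\qquad\text{where $\tau_u$ is eliminated by $\Delta_c=0$.}
\label{sep}
\end{equation}

Choose two antipodal pairs of variables, $(x,x')$ and $(y,y')$, and freeze the others. This gives a slice $xx'+yy'+\omega=0$. By continuity it suffices to work near points where $\omega\ne0$ for all choices of the two pairs. On the slice, eq.~(\ref{sep}) gives four conditions, one for each choice of $u$. They are satisfied by
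\[
W=\operatorname{span}\Bigl\{\frac1{xy},\frac1{xy'},\frac1{x'y},\frac1{x'y'}\Bigr\}.
\]
We claim that they have no other solutions.

Use the coordinates $(x,y,y')$, and put $H=x\partial_x$, $E=y\partial_y+y'\partial_{y'}$ and $R=yy'+\omega$. For $\Phi=xx'\lambda$, two of the conditions are
\[
\partial_y\partial_{y'}\Phi=0,\qquad
\Bigl(\partial_y+\frac{y'}RH\Bigr)\Bigl(\partial_{y'}+\frac yRH\Bigr)\Phi=0.
\]
Hence $\Psi=H\Phi$ satisfies $\partial_y\partial_{y'}\Psi=0$ and
\begin{equation}
\omega(E+1)\Psi+yy'(E+H)\Psi=0.
\label{psi}
\end{equation}
Applying $\partial_y\partial_{y'}$ gives $(E+1)(E+H)\Psi=0$. Applying $E-1$ to eq.~(\ref{psi}) then gives $(E^2-1)\Psi=0$. Therefore $\Psi=\alpha y+\alpha'y'+\beta/y+\beta'/y'$ with coefficients depending on $x$, and eq.~(\ref{psi}) becomes
\[
(H+1)\alpha=(H+1)\alpha'=0,\qquad (H-1)\beta'=-2\omega\alpha,\qquad (H-1)\beta=-2\omega\alpha'.
\]
This system has a four-dimensional solution space. Since $H$ is invertible on $W$, that space is $xx'W$. Thus $H\lambda\in W$, and after subtracting an element of $W$ we have $H\lambda=0$.

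By symmetry $\tilde H\lambda\in W$, where $\tilde H=y\partial_y-y'\partial_{y'}$. As $H\tilde H\lambda=0$, we get $\tilde H\lambda=0$. So $\lambda$ depends only on $Y=yy'$. Integrating the conditions once shows that both
\[
Y(Y+\omega)\frac{d\lambda}{dY}+Y\lambda\qquad\text{and}\qquad Y(Y+\omega)\frac{d\lambda}{dY}+(Y+\omega)\lambda
\]
are constant. Hence $\omega\lambda$ is constant, then so is $Y\lambda$, and $\lambda=0$. This proves the claim.

Now return to the whole quadric. For each antipodal pair let $H_i$ generate the scaling $(x,x')\mapsto(\epsilon x,x'/\epsilon)$. The $H_i$ commute and preserve the solutions of eq.~(\ref{sep}). The claim gives $H_i^2\lambda=\lambda$, so it is enough to consider a joint eigenfunction. For such a function there is a set $\mathcal T$, containing one vertex of each antipodal pair, for which $\lambda\prod_{v\in\mathcal T}\tau_v$ is constant on every slice. The tangent spaces of the slices span that of the quadric. Thus $\lambda=\kappa/\prod_{v\in\mathcal T}\tau_v$ with $\kappa\in\mathbb C$.

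If $D=0$, write $\mathcal T=\{u,a,b\}$. Then eq.~(\ref{sep}) gives $\kappa=0$. If $D=1$, two vertices $a,b\in\mathcal T$ have the same parity of $k+l+m$, so they have a common neighbour $u$. Let $w\in\mathcal T$ lie in the antipodal pair containing none of $a,b,u$. The left side of eq.~(\ref{sep}) equals
\[
\frac{\kappa}{\tau_a^2\tau_b^2\tau_w}\quad(u\in\mathcal T),\qquad
-\frac{\kappa\,\tau_{2c-w}}{\tau_a^2\tau_b^2\tau_{\bar u}^2}\quad(u\notin\mathcal T).
\]
Again $\kappa=0$.
\end{proof}

\head{Proof of Theorem \ref{main}}
For a plane $\Pi$, let $\Lambda^\Pi$ be the characteristic $\Lambda_1$, $\Lambda_2$, $\Lambda_3$ or $\Lambda_7$, with $f$ a Kronecker delta, that is supported on the two layers adjacent to $\Pi$. The function $\Lambda^\Pi_c$ involves only $\Pi$ and the next plane on the side opposite to $c$, and it is linear homogeneous in the variables of that plane. On its stencil the other $n_i$ take only their values on $c$. By Lemma~\ref{triv} it suffices to show that every local solution of eq.~(\ref{adj}) is a unique sum $\sum_\Pi\kappa_\Pi\Lambda^\Pi$ with constant $\kappa_\Pi$.

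\emph{Lowering the order.} The forms $d\Lambda_c$ have local representatives supported in the region obtained from $c$ by moving each facet outwards a fixed number of planes. Let this number be $r\ge1$ for the upper $k$-facet. Consider the layer between $k=i-1$ and $k=i$, put $j=i+r$, and let $\psi_{l,m}\in M_j$ be the leading parts of its forms $d\Lambda_c$. Differentiating eq.~(\ref{adj}) at a point $v$ of the plane $k=i-1$ gives
\[
\sum_{c\ni v}\bigl(\tau_{2c-v}\,d\Lambda_c+\Lambda_c\,d\tau_{2c-v}\bigr)=0.
\]
Only the terms $\tau_{2c-v}\,d\Lambda_c$ with $c$ above $v$ reach the plane $k=j$. So $\psi$ satisfies eq.~(\ref{low}).

If $r\ge2$, Lemma~\ref{key} gives $\psi=0$ in every layer. The part of each representative on its highest plane is then a combination of the relations (\ref{top}). By Lemma~\ref{hull} and (i), the coefficients are local and the corresponding cells lie in the region. Subtracting these multiples of $d\Delta$ lowers $r$ by one and keeps the other bounds. By (ii) we can reach $r=1$ for all facets.

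For $r=1$, let $\Pi$ be the plane $k=i$. The leading parts of the $d\Lambda^\Pi_c$ in our layer also satisfy eq.~(\ref{low}). They are nonzero by Lemma~\ref{hull}, since they are supported on a point or a diagonal. By Lemma~\ref{key}, $\psi$ is a constant multiple of them. Doing this for every facet, we get
\begin{equation}
\Lambda_c=\sum_\Pi\kappa_\Pi^{\pm}\Lambda^\Pi_c+\Lambda'_c,
\label{dec}
\end{equation}
where the sign indicates the side of $\Pi$ on which $c$ lies, and all leading parts of $d\Lambda'_c$ vanish. Lowering each $r$ once more shows that $d\Lambda'_c$ has a representative supported in $c$. Hence $\Lambda_c'$ depends only on the variables of $c$.

\emph{Matching the two sides.} We show that $\kappa_\Pi^+=\kappa_\Pi^-$. Cyclic permutations of $k,l,m$, and for $D=0$ the exchange of $n_1$ and $n_4$, carry $\Lambda_1$ to the other families up to sign. So we may take $\Pi$ to be the plane $k=0$. Let $\Sigma^+$ and $\Sigma^-$ be the sums of $\tau_{2c}\Lambda_c^\Pi$ over the cells containing the origin above and below $\Pi$. Since $L^*\Lambda^\Pi=0$, we have $\Sigma^++\Sigma^-=0$.

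Insert eq.~(\ref{dec}) into eq.~(\ref{adj}) at the origin, and apply the scaling derivations of both planes $k=1$ and $k=-1$. They fix the terms containing $\Lambda^\Pi$. Every other term is independent of one of these two planes and is killed. We obtain $(\kappa_\Pi^+-\kappa_\Pi^-)\Sigma^+=0$. In star coordinates, only the cell of $\Delta(0,0,-1)$ contributes to the mixed derivative
\[
\frac{\partial^2\Sigma^+}{\partial\tau_{-1,1,0}\,\partial\tau_{1,0,-1}}
=-\frac{1}{\tau_{0,0,0}^2\,\tau_{0,1,-1}}.
\]
So $\Sigma^+\ne0$, and $\kappa_\Pi^+=\kappa_\Pi^-$.

\emph{Conclusion.} Now $\Lambda'$ solves eq.~(\ref{adj}), and Lemma~\ref{cell} gives $\Lambda'=0$. The constants $\kappa_\Pi$ are unique because the leading parts determine them. For a rational law, $\Lambda=\sum\kappa_\Pi\Lambda^\Pi$ is an identity between rational functions of the Cauchy data. If the law is also translation invariant, uniqueness forces every $f_j$ to be constant. \qed

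\head{Reduction to Mappings and their Integrals}
We return to general coefficients. Let $0<Z_1<Z_2<Z_3$ be integers with no common factor, and impose $\tau_{k,l,m}=\tau_n$ with $n=Z_1k+Z_2l+Z_3m$. Take $\tau^0$ to be a solution of this form. Let $\Gamma$ be the group of lattice translations preserving $n$. A $\Gamma$-invariant conservation law descends to the reduced recurrence and gives the integral
\begin{equation}
Q(n)=\sum_{j=1}^3\sum_{i=0}^{Z_j-1}P_j(n+i),\qquad Q(n+1)=Q(n),
\label{int}
\end{equation}
which may depend explicitly on $n$. Put
\[
g_1=\gcd(Z_2,Z_3),\quad g_2=\gcd(Z_1,Z_3),\quad g_3=\gcd(Z_1,Z_2),\quad g_4=\gcd(Z_2-Z_1,Z_3-Z_1).
\]

\begin{theorem}\label{red}
Up to an additive constant, every integral {\rm(\ref{int})} comes from a law $\sum_jP^{(j)}[f_j]$ in which $f_j$ has period $g_j$. Modulo constants, these integrals span a space of dimension at most $g_1+g_2+g_3$ for BKP and at most $g_1+g_2+g_3+g_4$ for AKP.
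\end{theorem}

\begin{proof}
By the uniqueness in Theorem~\ref{main}, the $f_j$ of a $\Gamma$-invariant law are $\Gamma$-invariant. Since $n_j(\Gamma)=g_j\mathbb Z$, they have period $g_j$. Subtract $\sum_jP^{(j)}[f_j]$ to obtain a $\Gamma$-invariant law with $\Lambda=0$. With $\Gamma$-invariant representatives, eq.~(\ref{div}) descends to $\mathbb Z^3/\Gamma\cong\mathbb Z$. Sum it over $n'<n$. The left side represents $dQ(n)$. Because $\Lambda=0$, the right side is a finite combination of differentials of the reduced equations. Hence $dQ(n)=0$.
\end{proof}

\noindent{\bf First example:}
For $(Z_1,Z_2,Z_3)=(1,2,2N-1)$, the variable $x_n=\tau_{n+1}\tau_{n-1}/\tau_n^2$ satisfies eq.~(\ref{map}), because $X_r=\tau_{n+r}\tau_{n-r}/\tau_n^2$. Here $g_1=g_2=g_3=1$. So local conservation laws of the BKP equation give at most three independent integrals, however large $N$ is. The three independent integrals reported in ref.~\cite{MQ} for $N=3$ attain this bound.

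\medskip
\noindent{\bf Second example:}
For $(Z_1,Z_2,Z_3)=(1,2,4)$ we obtain the Somos-7 recurrence
\[
D\tau_n\tau_{n+7}+A\tau_{n+1}\tau_{n+6}+B\tau_{n+2}\tau_{n+5}+C\tau_{n+3}\tau_{n+4}=0.
\]
Now $(g_1,g_2,g_3)=(2,1,1)$, and
\[
U_n=\frac{AC\tau_{n+1}\tau_{n+3}-BD\tau_{n-1}\tau_{n+5}}{\tau_n\tau_{n+4}},\qquad
V_n=\frac{AB\tau_{n+1}^2-CD\tau_{n-1}\tau_{n+3}}{\tau_n\tau_{n+2}}.
\]
The first family says that $U_n+V_n+V_{n+2}$ has period two. Its two values, the integrals from $P^{(2)}[1]$ and $P^{(3)}[1]$, and the constants span all integrals of the form (\ref{int}).

\bigskip
We have classified the local conservation laws of the discrete AKP and BKP equations. Each plane $n_i=\mathrm{const}$ carries one law, and every law is equivalent to a sum of these. The infinite extension of the list sought in ref.~\cite{MQ} therefore does not exist. In particular, the four characteristics that define the dual AKP equation \cite{KQZ} span, on solutions, all autonomous rational characteristics of the AKP equation.

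Our theorems do not concern nonlocal conservation laws, or laws that exist only after a reduction, and they do not limit the total number of integrals of a reduced mapping. They show that further integrals require a different source, such as the Lax pairs used in refs.~\cite{HKW,FH}.

\end{document}
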